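\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[lem]{Example}

\newcommand{\HH}{\mathsf{HH}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\im}{\mathsf{Im}}
\newcommand{\Ker}{\mathsf{Ker}}
\newcommand{\Der}{\mathit{Der}}
\newcommand{\Int}{\mathit{Int}}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\dd}{\mathfrak{d}}

\title{Homogeneous automorphisms and maximal diagonalizable subalgebras
of the first Hochschild cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a basic connected finite dimensional algebra whose quiver has
neither oriented cycles nor multiple arrows. Suppose that the ground field has
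characteristic zero or that $A$ is monomial. We show that any two presentations
of $A$ can be given the same kernel by changes of generators which respect
their homotopy relations. This yields a short, self-contained proof of
Le~Meur's theorem that describes the maximal diagonalizable subalgebras of
$\HH^1(A)$ and shows them to be conjugate. The original proof relies on the
uniqueness of the source in the quiver of homotopy relations. Here that
uniqueness follows from the same argument, and no hypothesis on double bypasses
is needed.
\end{abstract}

\section*{Introduction}

Let $k$ be an algebraically closed field, and let $A$ be a basic connected
finite dimensional $k$-algebra whose ordinary quiver $Q$ has no oriented
cycles. A presentation $\nu\colon kQ\twoheadrightarrow A$ with kernel $I$
determines a homotopy relation $\sim_I$ on the walks of $Q$, and with it a
fundamental group $\pi_1(Q,I)$ (\cite{MP}). The additive characters of this
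group give Hochschild cohomology classes, through the embedding
$\theta_\nu\colon\Hom(\pi_1(Q,I),k^+)\hookrightarrow\HH^1(A)$ of Assem and
de~la~Pe\~na (\cite{AP}). These classes are represented by diagonalizable
derivations (\cite{FGM,PS}).

Both $\sim_I$ and $\im(\theta_\nu)$ depend on $\nu$. Le~Meur arranged the
possible homotopy relations into a quiver $\Gamma$ (\cite{LM05}), and showed in
\cite{LM07,LM08} that $\Gamma$ has a unique source in each of two situations:
\begin{enumerate}
\item[($H_1$)] $k$ has characteristic zero and $Q$ has no double bypass;
\item[($H_2$)] $A$ is monomial and $Q$ has no multiple arrows.
\end{enumerate}
Under either hypothesis he then proved statements ($i$) and ($ii$) below
(\cite[Thm.~1]{LM}). Distinct parallel arrows $\alpha,\beta$ form a double
bypass $(\alpha,\beta,\beta,\alpha)$, so ($H_1$) also excludes multiple arrows.
His theorem is therefore contained in the following one.

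\begin{Thm}\label{main}
Assume that $Q$ has no multiple arrows, and that $k$ has characteristic zero or
$A$ is monomial. Then $\Gamma$ has a unique source, and:
\begin{enumerate}
\item[($i$)] A subalgebra of $\HH^1(A)$ is maximal diagonalizable if and only
if it equals $\im(\theta_\nu)$ for a presentation $\nu$ such that
$\sim_{\Ker(\nu)}$ is this source.
\item[($ii$)] For any two such subalgebras $\mathcal G,\mathcal G'$, some
automorphism $\psi$ of $A$ induces a Lie algebra automorphism $\psi_*$ of
$\HH^1(A)$ with $\psi_*(\mathcal G)=\mathcal G'$.
\end{enumerate}
\end{Thm}

The proof in \cite{LM} travels from the source to a given presentation along a
suitable sequence of transvections. The existence of that sequence, the effect
of each step on the homotopy relation, and the uniqueness of the source are
imported from \cite{LM07,LM08}. Those papers use Gr\"obner bases and, for
($H_2$), a normal form for products of transvections based on an ordering of
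the bypasses.

We use none of these results. Call an automorphism of $kQ$
\emph{$I$-homogeneous} if it sends each arrow to a combination of paths
$\sim_I$-equivalent to that arrow. Such a change of generators can only enlarge
$\im(\theta_\nu)$, and at a source of $\Gamma$ it alters neither
$\im(\theta_\nu)$ nor $\sim_I$. The whole theorem then follows from one
statement (Proposition~\ref{common}): \emph{if $I$ and $J$ are kernels of
presentations, then $g(I)=h(J)$ for some $I$-homogeneous $g$ and some
$J$-homogeneous $h$.} To prove it, we remove the homogeneous terms from an
automorphism carrying $I$ to $J$, and check by induction on the length of paths
that what remains cannot move the ideal.

Several ingredients have precedents. The link between homotopy and gradings
goes back to Green (\cite{Gr}). Section~2 reproves \cite[Prop.~2.6]{LM}, and
Lemma~\ref{enlarge} extends \cite[Props.~3.1 and 3.2]{LM} in a direction
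suggested by the discussion of Example~3.5 there. Exponentials and leading
terms already serve in \cite{LM07}, whose Proposition~2.5(c) is the prototype,
for a single transvection, of Lemma~\ref{rigid}. The substitutions in
Lemma~\ref{monomial} are the derived paths of \cite[Sect.~2]{LM08}.

Briggs and Rubio y Degrassi (\cite{BR}) identified the maximal diagonalizable
subalgebras with maximal tori for all finite dimensional algebras. In
characteristic zero, this gives ($ii$) from the conjugacy of maximal tori in
algebraic groups. That route does not involve $\Gamma$, and does not cover
($H_2$) in positive characteristic. Uniqueness of the source in characteristic
zero was asserted in \cite{Xu} for all quivers without oriented cycles, and was
refuted in \cite{BC} by an example with multiple arrows. Theorem~\ref{main}
shows that multiple arrows are the only obstruction.

Section~1 sets up the notation. Section~2 describes $\im(\theta_\nu)$ by
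derivations. Section~3 compares presentations through homogeneous
automorphisms, and Section~4 deduces Theorem~\ref{main}.

\section{Preliminaries}

From now on $Q$ has neither oriented cycles nor multiple arrows. We write
$\rad$ for the radical of $A$ and fix a complete set $(e_x)_{x\in Q_0}$ of
primitive orthogonal idempotents of $A$.

\subsection{Presentations and automorphisms}\label{pres}

Paths are composed from right to left, and $e_x$ also denotes the trivial path
at $x$. Let $F^m\subseteq kQ$ be the span of the paths of length at least $m$;
it is zero for large $m$. A \emph{presentation} is a surjective algebra
homomorphism $\nu\colon kQ\to A$ with kernel in $F^2$. As in \cite{LM},
presentations and automorphisms are required to fix every $e_x$, and
derivations to kill every $e_x$. The algebra $A$ is \emph{monomial} if some
presentation has a kernel spanned by paths. The requirement on the $e_x$ does
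not affect this notion, because complete sets of primitive orthogonal
idempotents are conjugate up to order.

A \emph{bypass} $(\alpha,u)$ consists of an arrow $\alpha$ and a path
$u\neq\alpha$ parallel to it. Here $u$ necessarily has length at least $2$. A
\emph{double bypass}, a notion which only occurs in ($H_1$), is a pair of
bypasses $(\alpha,u)$, $(\beta,v)$ such that $u$ passes through $\beta$.

An automorphism $\varphi$ of $kQ$ amounts to a choice, for each arrow $\alpha$,
of an element
\[
\varphi(\alpha)=c_\alpha\alpha+(\text{a combination of longer paths parallel to
}\alpha),\qquad c_\alpha\neq0 .
\]
Thus $\varphi(F^m)=F^m$ for all $m$. It is a \emph{dilatation} if no longer
paths occur. The \emph{transvection} $\varphi_{\alpha,u,\tau}$ attached to a
bypass $(\alpha,u)$ and to $\tau\in k$ sends $\alpha$ to $\alpha+\tau u$ and
fixes the other arrows. Its inverse is $\varphi_{\alpha,u,-\tau}$.

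If $\nu$ is a presentation with kernel $I$, then $\nu\varphi^{-1}$ is a
presentation with kernel $\varphi(I)$. Every presentation $\mu$ has this form:
take for $\varphi(\alpha)$ a combination of paths parallel to $\alpha$ which
$\mu$ maps to $\nu(\alpha)$. It lies outside $F^2$ because
$\nu(\alpha)\notin\rad^2$.

\subsection{Homotopy relations and the quiver $\Gamma$}

Let $I$ be the kernel of a presentation. A nonzero element of $I$, written in
the basis of paths, is a \emph{minimal relation} if no nonempty proper subsum
of it lies in $I$. Minimal relations span $I$. A \emph{walk} is a path in the
arrows and their formal inverses. The \emph{homotopy relation} $\sim_I$ is the
smallest equivalence relation on walks which is compatible with concatenation,
makes $\alpha\alpha^{-1}$ and $\alpha^{-1}\alpha$ trivial, and identifies the
paths occurring in any one minimal relation. The classes $[\gamma]$ of closed
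walks at a base vertex $x_0$ form the group $\pi_1(Q,I)$. Since walks are
invertible up to homotopy, a bypass $(\alpha,u)$ and a path $v\alpha w$ satisfy
\begin{equation}\label{cancel}
v\alpha w\sim_I vuw\iff\alpha\sim_I u .
\end{equation}

The vertices of $\Gamma$ are the relations $\sim_I$, for $I$ the kernel of a
presentation. There is an arrow ${\sim_I}\to{\sim_J}$ whenever two kernels
satisfy $J=\varphi_{\alpha,u,\tau}(I)$, $\alpha\not\sim_Iu$ and
$\alpha\sim_Ju$. A \emph{source} is a vertex at which no arrow ends.

Given an equivalence relation $\approx$ on paths, $kQ$ is the direct sum of the
spans of its classes. We call the projections onto these summands
\emph{$\approx$-projections}. A subspace is \emph{$\approx$-graded} if it is
stable under all of them.

\begin{lem}\label{graded}
A kernel $J$ is $\approx$-graded if and only if each of its minimal relations
involves a single $\approx$-class. In particular, $J$ is $\sim_I$-graded if and
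only if ${\sim_J}\subseteq{\sim_I}$.
\end{lem}
\begin{proof}
The projections of a relation are subsums of it. If they lie in $J$ and the
relation is minimal, only one of them is nonzero. The converse holds because
minimal relations span $J$. The last assertion now follows from the definition
of $\sim_J$.
\end{proof}

\subsection{Fundamental groups and Hochschild cohomology}

Let $\Der_0(A)$ be the Lie algebra of derivations of $A$. Let $\Int_0(A)$ be
its ideal formed by the maps $\delta_e\colon a\mapsto ea-ae$, for $e$ in the
span of the $e_x$. We identify $\HH^1(A)$ with $\Der_0(A)/\Int_0(A)$
(\cite{PS}). An automorphism $\psi$ of $A$ induces $\psi_*$ by
$d\mapsto\psi d\psi^{-1}$.

For each vertex $x$, let $\gamma_x$ be the shortest walk from $x_0$ to $x$ in a
fixed maximal tree of $Q$. Let $\nu$ be a presentation with kernel $I$ and let
$f\in\Hom(\pi_1(Q,I),k^+)$. By definition (\cite{AP}), $\theta_\nu(f)$ is the
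class of the derivation $\widetilde f$ given by
\begin{equation}\label{theta}
\widetilde f(\nu(p))=f([\gamma_y^{-1}p\gamma_x])\,\nu(p)
\qquad\text{for every path $p$ from $x$ to $y$.}
\end{equation}

\section{Diagonalizability in $\HH^1(A)$}

In this section we express $\im(\theta_\nu)$ without reference to the
fundamental group. Following \cite{LM}, we only consider bases of $A$ made of
the $e_x$ and of elements of the spaces $e_y\rad e_x$. A subset of $\HH^1(A)$
is \emph{diagonalizable} if its elements are represented by derivations which
are all diagonal in one such basis.

For a presentation $\nu$, let $\dd_\nu$ be the space of derivations of $A$
having $\nu(\alpha)$ as an eigenvector for every arrow $\alpha$. It contains
$\Int_0(A)$.

\begin{lem}\label{image}
We have $\im(\theta_\nu)=\dd_\nu/\Int_0(A)$. Consequently
$\im(\theta_{\psi\nu})=\psi_*(\im(\theta_\nu))$ for every automorphism $\psi$
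of $A$.
\end{lem}
\begin{proof}
By \eqref{theta}, each $\widetilde f$ lies in $\dd_\nu$. Conversely, let
$d\in\dd_\nu$, say $d(\nu(\alpha))=t(\alpha)\nu(\alpha)$. Extend $t$ additively
to walks, with $t(\alpha^{-1})=-t(\alpha)$. Then $d(\nu(p))=t(p)\nu(p)$ for
every path $p$, so the diagonal operator $p\mapsto t(p)p$ of $kQ$ preserves
$I=\Ker(\nu)$. Hence $I$ is graded for the relation $t(p)=t(q)$. By
Lemma~\ref{graded}, $t$ is constant on the paths of each minimal relation, and
thus on homotopy classes. So $f([\gamma])=t(\gamma)$ defines a character, and
\eqref{theta} gives $d=\widetilde f+\delta_e$ with $e=\sum_xt(\gamma_x)e_x$.
The last assertion holds because $\dd_{\psi\nu}=\psi\dd_\nu\psi^{-1}$.
\end{proof}

\begin{prop}\label{diag}
Each $\im(\theta_\nu)$ is a diagonalizable subalgebra of $\HH^1(A)$, and every
diagonalizable subset is contained in one of them.
\end{prop}
\begin{proof}
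The elements of $\dd_\nu$ are diagonal in any basis made of images of paths
under $\nu$; in particular they commute. Conversely, let a basis $\mathcal B$
be given. For each arrow $\alpha\colon x\to y$, choose
$\mu(\alpha)\in\mathcal B\cap e_y\rad e_x$ outside $\rad^2$. These elements
give a basis of $\rad/\rad^2$, so they define a presentation $\mu$. Every
derivation diagonal in $\mathcal B$ belongs to $\dd_\mu$, and
Lemma~\ref{image} applies.
\end{proof}

\section{Comparison of presentations by homogeneous automorphisms}

We first describe the effect of a homogeneous automorphism on a presentation,
and then use such automorphisms to make two kernels equal. The letters $I,J,K$
denote kernels of presentations of $A$.

\begin{definition}
An automorphism $g$ of $kQ$ is \emph{$I$-homogeneous} if, for every arrow
$\alpha$, all paths occurring in $g(\alpha)$ are $\sim_I$-equivalent to
$\alpha$.
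\end{definition}

Such a $g$ maps the span of each $\sim_I$-class of paths into itself, hence
onto itself. So the $I$-homogeneous automorphisms form a group, and they send
$\sim_I$-graded subspaces to $\sim_I$-graded subspaces. This group depends only
on $\sim_I$ and contains the dilatations.

\begin{lem}\label{enlarge}
Let $\nu$ have kernel $I$, let $g$ be $I$-homogeneous and put $K=g(I)$. Then
\[
{\sim_K}\subseteq{\sim_I}\qquad\text{and}\qquad
\im(\theta_\nu)\subseteq\im(\theta_{\nu g^{-1}}).
\]
Both inclusions are equalities if $g$ is also $K$-homogeneous.
\end{lem}
\begin{proof}
The ideal $K$ is $\sim_I$-graded, so Lemma~\ref{graded} gives the first
inclusion. By \eqref{theta}, each $\widetilde f$ acts as a scalar on the image
under $\nu$ of the span of a $\sim_I$-class. So it has every
$\nu g^{-1}(\alpha)$ as an eigenvector, and Lemma~\ref{image} gives the second
inclusion. If $g$ is $K$-homogeneous, apply this to $\nu g^{-1}$ and $g^{-1}$.
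\end{proof}

\begin{lem}\label{source}
The quiver $\Gamma$ has a source. If $\sim_I$ is a source and $g$ is
$I$-homogeneous, then ${\sim_{g(I)}}={\sim_I}$.
\end{lem}
\begin{proof}
The transvection defining an arrow ${\sim_I}\to{\sim_J}$ is $J$-homogeneous, so
${\sim_I}\subsetneq{\sim_J}$ by Lemma~\ref{enlarge}. There are finitely many
homotopy relations, since each is determined by its restriction to paths. One
which is minimal for inclusion is a source.

Now let $\sim_I$ be a source. After composing $g$ with a dilatation, all the
differences $g(\alpha)-\alpha$ lie in $F^2$. Among their terms choose one,
$\tau u$ in $g(\alpha)-\alpha$, of least length. Then $\alpha\sim_Iu$, and
passing to $\varphi_{\alpha,u,-\tau}\,g$ deletes this term while changing only
longer ones. Repeating this, we write $g$ as a product of a dilatation and of
$I$-homogeneous transvections.

By induction on the number of factors, we may suppose that there is only one.
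Put $K=g(I)$. If $g$ is $K$-homogeneous, Lemma~\ref{enlarge} concludes.
Otherwise $g=\varphi_{\alpha,u,\tau}$ with $\alpha\not\sim_Ku$ and
$\alpha\sim_Iu$. Then $I=\varphi_{\alpha,u,-\tau}(K)$ gives an arrow
${\sim_K}\to{\sim_I}$, which is impossible.
\end{proof}

The next statement is the only one that needs the hypothesis on $k$ or on $A$.

\begin{prop}\label{common}
Assume that $A$ is monomial or that $k$ has characteristic zero. For any two
kernels $I$ and $J$, there are an $I$-homogeneous automorphism $g$ and a
$J$-homogeneous automorphism $h$ such that $g(I)=h(J)$.
\end{prop}

\subsection{The monomial case}

Here the proposition follows by applying the next lemma to $I$ and to $J$.

\begin{lem}\label{monomial}
Let $I_0$ be a kernel spanned by paths. For every kernel $J$ there is a
$J$-homogeneous automorphism $h$ with $h(J)=I_0$.
\end{lem}
\begin{proof}
Write $J=\varphi(I_0)$, as in Section~\ref{pres}. Let $h^{-1}$ be the
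$J$-homogeneous automorphism which sends each arrow $\alpha$ to the part of
$\varphi(\alpha)$ supported on the $\sim_J$-class of $\alpha$. Put
$\chi=h\varphi$. Then $\chi(\alpha)-\alpha$ is a combination of paths not
$\sim_J$-equivalent to $\alpha$, and $J'=\chi(I_0)=h(J)$ is $\sim_J$-graded. We
must show that $\chi(I_0)=I_0$.

Call a \emph{move} the replacement, in a path, of one arrow $\alpha$ by a path
occurring in $\chi(\alpha)-\alpha$. A move lengthens the path and, by
\eqref{cancel}, changes its $\sim_J$-class. For a path
$p=\alpha_n\cdots\alpha_1$, expand $\chi(p)=\chi(\alpha_n)\cdots\chi(\alpha_1)$.
Every term other than $p$ is reached from $p$ by successive moves. No
cancellation occurs: each term visits each vertex of $p$ exactly once, and so
determines its $n$ factors. In particular, every path reached from $p$ by one
move occurs in $\chi(p)$.

It therefore suffices to show that a move applied to a path $p\in I_0$ gives a
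path of $I_0$. Let $p$ have length $m$ and, by descending induction, assume the
claim for longer paths. Then $\chi$ preserves $I_0\cap F^{m+1}$, so that
$I_0\cap F^{m+1}=J'\cap F^{m+1}$. The part of $\chi(p)$ outside the
$\sim_J$-class of $p$ lies in $J'\cap F^{m+1}$, hence in $I_0$. As $I_0$ is
spanned by paths, it contains each path of this part. These include all paths
reached from $p$ by one move.
\end{proof}

\subsection{The case of characteristic zero}

Assume that $k$ has characteristic zero. We begin with a lemma of linear
algebra.

\begin{lem}\label{rigid}
Let $\approx$ and $\approx'$ be equivalence relations on paths. Let $\xi$ be a
linear endomorphism of $kQ$ such that $\xi(F^m)\subseteq F^{m+1}$ for all $m$,
and $P\xi P=0$ whenever $P$ is a projection of either relation. If a subspace
$U$ is $\approx$-graded and $U'=\exp(\xi)(U)$ is $\approx'$-graded, then
$U'=U$.
\end{lem}
\begin{proof}
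We prove $\xi(U\cap F^m)\subseteq U$ by descending induction on $m$; the case
$m=0$ gives the lemma. Assume it for $m+1$. Then $W=U\cap F^{m+1}$ is stable
under $\xi$, so $W=\exp(\xi)(W)=U'\cap F^{m+1}$. Thus $W$ is also stable under
the projections of both relations.

For $r\in F^m$, let $\bar r$ be its part of length $m$. Since $\exp(\xi)$ does
not change $\bar r$, the spaces $U\cap F^m$ and $U'\cap F^m$ have the same
image under $r\mapsto\bar r$. This image is stable under both families of
projections, which commute. So it is spanned by elements that are fixed by some
$\approx$-projection $P$ and by some $\approx'$-projection $P'$. The kernel of
$r\mapsto\bar r$ on $U\cap F^m$ is $W$. Hence it is enough to show that
$\xi r\in W$ when $r\in U\cap F^m$ and $P\bar r=P'\bar r=\bar r$.

Put $r'=\exp(\xi)r$. The elements $(1-P)r\in U$ and $(1-P')r'\in U'$ lie in
$F^{m+1}$, hence in $W$. We now compute in $kQ/W$, keeping the notation $F^l$
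for the image of $F^l$. There we have
\[
Pr=r\qquad\text{and}\qquad P'r'=r' .
\]
Suppose that $\xi r\in F^l$, and write $\equiv$ for congruence modulo
$F^{l+1}$. Then $r'-r\in F^l$ and $r'-r\equiv\xi r$. Since
$P\xi r=P\xi Pr=0$,
\[
\xi r=(1-P)\xi r\equiv(1-P)(r'-r)=(1-P)r' .
\]
The right-hand side is fixed by $P'$. Using $P'\xi P'=0$, we get
\[
\xi r\equiv P'\xi r=P'\xi(1-P')r=P'\xi(1-P')(r-r')\equiv0 .
\]
So $\xi r\in F^l$ implies $\xi r\in F^{l+1}$. Starting from $l=0$, we conclude
that $\xi r=0$ in $kQ/W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{common} in characteristic zero]
Write $J=\varphi D(I)$, where $D$ is a dilatation and
$\varphi(\alpha)\in\alpha+F^2$ for every arrow $\alpha$. Choosing, for each
$\alpha$, a combination of longer paths parallel to $\alpha$ defines a
derivation of $kQ$. It maps each $F^l$ into $F^{l+1}$, and its exponential is
an automorphism. We claim that
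\begin{equation}\label{factor}
\varphi=\exp(\zeta)\exp(\xi)\exp(\eta)
\end{equation}
for three such derivations, where the paths $u$ occurring in $\eta(\alpha)$
satisfy $u\sim_I\alpha$, those in $\zeta(\alpha)$ satisfy $u\sim_J\alpha$, and
those in $\xi(\alpha)$ satisfy neither condition.

Suppose that the two sides of \eqref{factor} agree on all arrows modulo $F^m$.
For $m=2$ this holds with $\eta=\zeta=\xi=0$. Consider the terms of length $m$
in the left side minus the right side, evaluated at $\alpha$. Add each of them
to one of $\eta(\alpha)$, $\zeta(\alpha)$, $\xi(\alpha)$ whose condition it
meets. The derivations thus added raise length by $m-1$, so any product of one
of them with a further factor sends arrows into $F^{m+1}$. Modulo $F^{m+1}$,
the right side at $\alpha$ therefore changes by exactly the added terms, and
the two sides now agree modulo $F^{m+1}$. The claim follows by induction.

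Put $g=\exp(\eta)D$ and $h=\exp(-\zeta)$. Then $g$ is $I$-homogeneous and $h$
is $J$-homogeneous, so $g(I)$ is $\sim_I$-graded and $h(J)$ is
$\sim_J$-graded. Moreover $h(J)=\exp(\xi)(g(I))$. By \eqref{cancel} and the
Leibniz rule, no path occurring in $\xi(p)$ is equivalent to the path $p$ for
$\sim_I$ or for $\sim_J$. Lemma~\ref{rigid} now gives $g(I)=h(J)$.
\end{proof}

The following example, from \cite[Ex.~3.5]{LM}, shows that
Proposition~\ref{common} can fail in positive characteristic when $A$ is not
monomial.

\begin{ex}
Let $k$ have characteristic $2$, and let $Q$ consist of two consecutive
bypasses $(a,cb)$ and $(d,fe)$. The automorphism
$\varphi_{a,cb,1}\varphi_{d,fe,1}$ carries $I=\langle da,\ fea+dcb\rangle$ to
$J=\langle da+fecb,\ fea+dcb\rangle$. The fundamental groups are $\mathbb Z$
and $\mathbb Z/2\mathbb Z$, both generated by $[b^{-1}c^{-1}a]$, and neither
bypass joins homotopic paths. So the only homogeneous automorphisms are the
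dilatations. These preserve homotopy relations and cannot make $I$ and $J$
equal.
\end{ex}

\section{Proof of Theorem~\ref{main}}

Let $\nu$ be any presentation whose kernel $I$ gives a source $\sim_I$ of
$\Gamma$; one exists by Lemma~\ref{source}. Let $\mu$ be an arbitrary
presentation, with kernel $J$. Take $g$ and $h$ as in
Proposition~\ref{common}, and put $K=g(I)=h(J)$. By Lemma~\ref{source},
${\sim_K}={\sim_I}$. If $\sim_J$ is also a source, the same lemma gives
${\sim_K}={\sim_J}$. So the source is unique.

The presentations $\mu h^{-1}$ and $\nu g^{-1}$ both have kernel $K$. Hence
$\mu h^{-1}=\psi\nu g^{-1}$ for an automorphism $\psi$ of $A$. As
${\sim_K}={\sim_I}$, the automorphism $g$ is $K$-homogeneous, and
Lemmas~\ref{enlarge} and~\ref{image} give
\[
\im(\theta_\mu)\subseteq\im(\theta_{\mu h^{-1}})
=\psi_*(\im(\theta_{\nu g^{-1}}))
=\psi_*(\im(\theta_\nu))=\im(\theta_{\psi\nu}).
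\]
By Proposition~\ref{diag}, every diagonalizable subalgebra is therefore
contained in a diagonalizable subalgebra of the form
$\psi_*(\im(\theta_\nu))=\im(\theta_{\psi\nu})$.

($i$) It follows that $\im(\theta_\nu)$ has the largest dimension among
diagonalizable subalgebras, so it is maximal. Conversely, a maximal one must
equal some $\im(\theta_{\psi\nu})$, and the presentation $\psi\nu$ has kernel
$I$.

($ii$) Write $\mathcal G=(\psi_1)_*(\im(\theta_\nu))$ and
$\mathcal G'=(\psi_2)_*(\im(\theta_\nu))$, and take $\psi=\psi_2\psi_1^{-1}$.
\qed

\end{document}
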